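\documentclass[a4paper,11pt]{amsart}
\title[A short proof of Toda's theorem]{A short proof of Toda's theorem on
Donaldson-Thomas invariants of the local projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\wP}{\widehat{\mathbb{P}}^2}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Hom}{Hom}
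\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Coeff}{Coeff}

\begin{document}

\begin{abstract}
Toda expressed the generating series of generalized Donaldson-Thomas
invariants of local $\PP$, in every positive rank, through the eta function,
a classical theta series and finitely many indefinite theta series.
We give a short proof which uses neither the wall-crossing formula for
these invariants nor 3-fold flops. We also show that the zeros of the
classical theta series, which occurs as a denominator, do not produce poles.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Let $X$ be the total space of $\oO_{\PP}(-3)$, with projection
$\pi\colon X\to\PP$. Consider the compactly supported slope semistable
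sheaves $E$ on $X$ for which $\pi_*E$ has rank $r\ge1$, degree $l$ and
discriminant $\Delta=l^2-2r\ch_2(\pi_*E)$. The theory of
Joyce-Song~\cite{JS} counts them by a rational number $\DT(r,l,\Delta)$,
the \textit{generalized Donaldson-Thomas (DT) invariant}.
S-duality~\cite{VW} predicts modular properties of the series
\begin{align*}
\DT(r,l)=\sum_{\Delta\ge0}\DT(r,l,\Delta)(-q^{\frac{1}{2r}})^{\Delta}.
\end{align*}
As a step toward this prediction, Toda~\cite{Toda} showed that $\DT(r,l)$ is
always built from theta series. The aim of this paper is to deduce
his theorem from basic properties of Harder-Narasimhan (HN) filtrations.

\subsection{Main result}
Let
\begin{align}\label{xi}
\xi=(\Gamma,B,\overline{\nu},c_1,\dots,c_b,c_1',\dots,c_b',
\alpha_1,\dots,\alpha_k)
\end{align}
consist of a lattice $(\Gamma,B)$ and vectors in $\Gamma_{\QQ}$, subject
to Toda's conditions, which we recall in Subsection~\ref{subsec:theta}.
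With $\sgn(0)=0$, put
\begin{align*}
\Theta_\xi(q)=\sum_{\nu\in\overline{\nu}+\Gamma}
\prod_{i=1}^b\bigl(\sgn B(c_i,\nu)-\sgn B(c_i',\nu)\bigr)
\prod_{j=1}^kB(\alpha_j,\nu)\cdot q^{B(\nu,\nu)/2}.
\end{align*}
The data are \textit{classical} if $b=k=0$. We write
$\eta(q)=q^{1/24}\prod_{n\ge1}(1-q^n)$.

\begin{thm}\emph{(\cite[Theorem~1.1]{Toda})}\label{thm:main}
Let $r\ge1$ and $l$ be integers. Then
\begin{align*}
\DT(r,l)=q^{\frac r8}\eta(q)^{-3r}\cdot\Theta_{\xi'}(q)^{-1}\cdot
\sum_{i=1}^na_i\Theta_{\xi_i}(q^{\frac1N})
\end{align*}
for some data $\xi_1,\dots,\xi_n$, classical data $\xi'$, rational numbers
$a_1,\dots,a_n$ and positive integer $N$.
\end{thm}

\begin{cor}\label{cor:conv}
For $q=e^{2\pi i\tau}$, the series $\DT(r,l)$ is absolutely convergent
whenever $\operatorname{Im}\tau>0$.
\end{cor}

The corollary is also stated in~\cite{Toda}. A classical theta series may
have zeros in the upper half plane\footnote{The theta series of the
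lattice $A_2$, which occurs for $(r,l)=(3,1)$, vanishes at
$\tau=(3+\sqrt{-3})/6$.}, so we supply an additional argument for it in
Subsection~\ref{subsec:conv}.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
Yoshioka~\cite{Yos1},~\cite{Yos2} studied sheaves on $\PP$ by blowing up a
point and moving the polarization toward the fiber class of the resulting
ruled surface. For suitable Chern classes no semistable sheaf survives, and
this relates rank $r$ to lower ranks. Manschot~\cite{Man1} followed this
route in rank three and Toda in all ranks, and we follow it as well.
Toda works with numerical invariants at every stage, which requires:
\begin{itemize}
\item a blow-up formula for generalized DT invariants, obtained
in~\cite{TodS} from perverse coherent sheaves on 3-fold flops;
\item Joyce's numerical wall-crossing formula~\cite[Theorem~6.28]{Joy4},
a sum over trees whose coefficients are themselves sums over nested
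partitions;
\item a combinatorial analysis which turns these sums into theta series.
\end{itemize}

We need none of the three. Let $\zeta(r,l)$ be the generating series of
virtual Poincar\'e polynomials of the stacks of semistable sheaves, in a
variable $y=e^z$, divided by the $r$-th power of the rank one series.
Then $\DT(r,l)$ is, up to an eta factor, the coefficient of $z^{r-1}$ in a
polynomial in the $\zeta$'s (Lemma~\ref{lem:DT}). We prove the stronger
statement that \textit{every} Taylor coefficient of $\zeta(r,l)$ is a
quotient of theta series. This statement is preserved by products, so it
passes through the induction on the rank with no combinatorics.
The induction rests on two identities, Propositions~\ref{prop:blow}
and~\ref{prop:vanish}, and we prove both from the product formula for an HN
stratum. One summation by parts, formula (\ref{Qform}), gives the finiteness
of the sums, their convergence and the conditions on the data (\ref{xi}).

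The closest earlier work besides~\cite{Toda} is that of Manschot.
In~\cite{Man2} he combined Yoshioka's blow-up formula, Joyce's motivic
wall-crossing formula~\cite[Theorem~6.21]{Joy4} and Mozgovoy's product
formula~\cite{Moz} into a closed expression for the Poincar\'e series in any
rank. The partial sums which we use as coordinates occur there. The passage
to numerical invariants by an $(r-1)$-st derivative is used in~\cite{Man3}
for ranks two and three. Proposition~\ref{prop:blow} and the idea of a
universal local factor are due to Yoshioka~\cite{Yos1},~\cite{Yos2}, and we
claim no novelty for the proof that we include.
Proposition~\ref{prop:vanish} is in substance a limiting case of Joyce's
motivic formula, whose coefficients were recognized as theta kernels
in~\cite{Toda}. Our contribution is the direct route from HN filtrations to
Theorem~\ref{thm:main}, together with the argument for
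Corollary~\ref{cor:conv}. We do not discuss modular completions, for which
see~\cite{Man3},~\cite{Ale} and, on the mirror side,~\cite{Miz}.

Apart from standard facts on semistable sheaves and on virtual Poincar\'e
polynomials, the proof of Theorem~\ref{thm:main} quotes two results: the
Euler numbers of $\Hilb^n(\PP)$, and the theorem of Joyce on which the
definition of $\DT(r,l,\Delta)$ rests.

\section{Preliminary}
We work over $\CC$. The symbol $[\,\cdot\,]$ applied to a condition is $1$ if
the condition holds and $0$ otherwise.

\subsection{Slope stability}
Let $f\colon S\to\PP$ be either the identity or the blow-up $\wP$ of a point,
and let $H$ be the pull-back of the class of a line. On $\wP$, let $C$ be the
exceptional curve and $F=H-C$, so that
\begin{align*}
H^2=H\cdot F=1,\quad F^2=0,\quad K_{\wP}=-3H+C.
\end{align*}
Our polarizations are $J=H$ on $\PP$, and $J=H_t=H+tF$ with real $t\ge0$ on
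$\wP$. They satisfy $K_S\cdot J<0$, and all except $H_0$ are ample.

A \textit{class} is a Chern character $\gamma=(r,\beta,s)$ with $r\ge1$. Its
slope is $\mu_J(\gamma)=\beta\cdot J/r$ and its discriminant is
$\Delta(\gamma)=\beta^2-2rs$. Semistable means torsion free and slope
semistable. For a fixed torsion free sheaf, the $H$-degrees and $F$-degrees of
its subsheaves are integers bounded above, since $H$ and $F$ are nef. Hence HN
filtrations exist for all our $J$. For ample $J$, the semistable sheaves of
class $\gamma$ form a bounded family, which is empty if $\Delta(\gamma)<0$ by
the Bogomolov inequality~\cite[Theorems~3.3.7 and~3.4.1]{HL}\footnote{The
case of irrational $t$ follows from the rational one. By (\ref{near}) below,
a sheaf which is semistable at such a $t$ is semistable nearby, and the finite
set $W(\gamma)$ in the same proof consists of rational numbers.}.

A \textit{decomposition} of $\gamma$ is a sequence
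$\gamma_\bullet=(\gamma_1,\dots,\gamma_m)$ of classes
$\gamma_i=(r_i,\beta_i,s_i)$ with sum $\gamma$, where $m\ge1$. We attach to it
\begin{align*}
\nu_i=\frac{\beta_i}{r_i}-\frac\beta r,\qquad
Q=-\frac12\sum_ir_i\nu_i^2,\qquad
L=\sum_{i<j}r_ir_jK_S\cdot(\nu_i-\nu_j).
\end{align*}
Then $\sum_ir_i\nu_i=0$ and
\begin{align}\label{disc}
\frac{\Delta(\gamma)}{2r}=Q+\sum_i\frac{\Delta(\gamma_i)}{2r_i}.
\end{align}
By Riemann-Roch, the Euler form of $S$ satisfies
\begin{align}\label{RR}
\chi(\gamma,\gamma)=r^2-\Delta(\gamma),\qquad
\sum_{i<j}\bigl(\chi(\gamma_i,\gamma_j)-\chi(\gamma_j,\gamma_i)\bigr)=L.
\end{align}

\subsection{Change of polarization}
Let $S=\wP$. For a decomposition and $1\le i<m$, put
\begin{align*}
u_i(t)=(\nu_i-\nu_{i+1})\cdot H_t,\qquad
\sigma_i=r_1\nu_1+\dots+r_i\nu_i,\qquad d_i=\sigma_i\cdot F.
\end{align*}
Put $d_i^*=d_i$ if $d_i\ne0$, and $d_i^*=\sigma_i\cdot H$ otherwise.
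Summation by parts gives
\begin{align}\label{abel}
\sum_{i=1}^mr_i(\nu_i\cdot H_t)\,\nu_i=\sum_{i<m}u_i(t)\,\sigma_i.
\end{align}
Every divisor $x$ satisfies
$x^2=2(x\cdot H_t)(x\cdot F)-(1+2t)(x\cdot F)^2$. Intersecting (\ref{abel})
with $F$, we therefore obtain
\begin{align}\label{Qform}
Q=\Bigl(\frac12+t\Bigr)\sum_{i=1}^mr_i(\nu_i\cdot F)^2-\sum_{i<m}u_i(t)\,d_i.
\end{align}

\begin{lem}\label{lem:bound}
If $t\ge0$ and $u_i(t)d_i^*\le0$ for all $i<m$, then
\begin{align*}
|\nu_j\cdot H|+(1+t)|\nu_j\cdot F|\le c\,Q\qquad(1\le j\le m),
\end{align*}
where $c>0$ depends only on $r$.
\end{lem}
\begin{proof}
Each term of (\ref{Qform}) contributes non-negatively to $Q$, and the numbers
$\nu_j\cdot F$ and $d_i$ lie in $\frac1{r!}\ZZ$. So
$(1+t)\,\nu_j\cdot F=O(Q)$, and $u_i(t)=O(Q)$ whenever $d_i\ne0$. Put
$h=\max_j|\nu_j\cdot H_t|$ and intersect (\ref{abel}) with $H_t$. The left
side is at least $h^2$. On the right, the terms with $d_i=0$ equal
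$u_i(t)d_i^*\le0$, and the others are $O(Qh)$. Hence $h=O(Q)$.
\end{proof}

Call a decomposition \textit{$t$-admissible} if it satisfies the hypothesis of
Lemma~\ref{lem:bound} and all $\Delta(\gamma_i)\ge0$. In that case
$0\le Q\le\Delta(\gamma)/2r$. By the lemma and (\ref{disc}), the set
\begin{align*}
\Sigma(\gamma)=\{\text{decompositions of $\gamma$ which are $t$-admissible
for some }t\ge0\}
\end{align*}
is finite, and it is empty if $\Delta(\gamma)<0$.

The next lemma is the usual chamber structure (cf.~\cite{Yos2}). We prove it
because we need it for the non-ample class $H_0$.

\begin{lem}\label{lem:chamber}
Fix $\gamma$ and $t_0\ge0$. Let $D\subset\Sigma(\gamma)$ consist of the
decompositions with $\nu_i\cdot H_{t_0}=0$ and $\Delta(\gamma_i)\ge0$ for all
$i$. For all $t>0$ close enough to $t_0$, the $H_{t_0}$-semistable sheaves of
class $\gamma$ are exactly the torsion free sheaves whose HN type for $H_t$
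lies in $D$. In particular, boundedness and the Bogomolov inequality hold for
$H_0$.
\end{lem}
\begin{proof}
Fix a torsion free $E$ of class $\gamma$. For $0\ne E'\subset E$ we have
$\mu_{H_t}(E')-\mu_{H_t}(E)=x_0+x_1t$, with $x_0,x_1\in\frac1{r!}\ZZ$ bounded
above. So the $t$ for which $E$ is semistable form a closed interval, and for
$t$ in a neighborhood of $t_0$ which depends only on $E$,
\begin{align}\label{near}
x_0+x_1t_0<0\ \Longrightarrow\ x_0+x_1t<0.
\end{align}
Indeed, if $t_0=0$ then $x_0\le-1/r!$, and if $t_0>0$ then only finitely many
pairs $(x_0,x_1)$ satisfy $x_0+x_1t\ge0$ somewhere on $[t_0/2,2t_0]$.

Suppose that $E$ is $H_{t_0}$-semistable and that $t>0$ lies in this
neighborhood. Each step of the HN filtration for $H_t$ has $x_0+x_1t\ge0$,
hence $x_0+x_1t_0=0$. So the HN type lies in $D$. If moreover $E$ is not
$H_t$-semistable, this type has $\nu_1\ne0$, and the equation
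$\nu_1\cdot H_{t_0}=0$ determines $t_0$. As $\Sigma(\gamma)$ is finite, the
endpoints of the semistability intervals of all sheaves of class $\gamma$
lie in a finite set $W(\gamma)$.

Now take $t\ne t_0$ such that the interval $U$ from $t_0$ (excluded) to $t$
(included) misses $W(\gamma_i)$ for every $\gamma_i$ occurring in $D$.
An HN filtration with type in $D$ at one point of $U$ is then an HN filtration
at all points of $U$, and its factors are $H_{t_0}$-semistable of equal slope.
Together with the previous paragraph, this gives both inclusions.
\end{proof}

\subsection{Virtual Poincar\'e polynomials}
Let $P(-)\in\QQ(y)$ be the virtual Poincar\'e polynomial. It is defined on
constructible subsets of finite type stacks with affine stabilizers
(cf.~\cite[Section~3]{Bri}). It is additive and multiplicative, it is
preserved by morphisms which are equivalences on $\CC$-points, and
$P([T/\GL_M])=P(T)/P(\GL_M)$. We have $P(\mathbb{A}^1)=y^2$, and the value of
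$P$ on a variety at $y=1$ is the Euler number.

Let $\fM_J(\gamma)$ be the locus of $J$-semistable sheaves in the stack of
sheaves of class $\gamma$. Let $\fF_J(\gamma_\bullet)$ parametrize the
filtrations $0=E_0\subset\dots\subset E_m$ with
$G_i=E_i/E_{i-1}\in\fM_J(\gamma_i)$. We set
\begin{align*}
I_J(\gamma)=y^{\chi(\gamma,\gamma)}P(\fM_J(\gamma)),
\end{align*}
and abbreviate $I_{H_t}$ to $I_t$.

\begin{lem}\label{lem:HN}
If $\mu_J(\gamma_1)\ge\dots\ge\mu_J(\gamma_m)$, then
\begin{align*}
y^{\chi(\gamma,\gamma)}P(\fF_J(\gamma_\bullet))=y^L\prod_iI_J(\gamma_i).
\end{align*}
\end{lem}
\begin{proof}
For $i<m$ we have $\Ext^2(G_m,G_i)=\Hom(G_i,G_m\otimes K_S)^\vee=0$, since
$K_S\cdot J<0$. Hence $\Ext^2(G_m,E_{m-1})=0$. The extensions of $G_m$ by
$E_{m-1}$ form the stack $[\Ext^1/\Hom]$, piecewise trivially in families
(cf.~\cite[Section~6]{Bri}), so they contribute the factor
$y^{-2\chi(G_m,E_{m-1})}$. The formula follows by induction on $m$ and
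(\ref{RR}).
\end{proof}

Lemmas~\ref{lem:chamber} and~\ref{lem:HN} show that, for $t>0$ close to $t_0$,
\begin{align}\label{local}
I_{t_0}(\gamma)=\sum_{\gamma_\bullet}\ \prod_{i<m}[u_i(t_0)=0]\,[u_i(t)>0]
\cdot y^L\prod_iI_t(\gamma_i).
\end{align}

On $\PP$ and $\wP$ respectively, we define
\begin{align*}
Z(r,l)&=\sum_{\gamma=(r,lH,s)}I_H(\gamma)\,q^{\frac{\Delta(\gamma)}{2r}},&
\zeta(r,l)&=Z(r,l)/Z(1,0)^r,\\
\widehat Z(r,\beta)&=\sum_{\gamma=(r,\beta,s)}I_0(\gamma)\,
q^{\frac{\Delta(\gamma)}{2r}},&
\widehat\zeta(r,\beta)&=\widehat Z(r,\beta)/\widehat Z(1,0)^r,
\end{align*}
where the sums run over $s$. Twisting by line bundles shows that these series
depend on $l$ and $\beta$ only modulo $r$. In particular $\zeta(1,l)=1$.
From now on we put $y=e^z$ and regard $\QQ(y)$ as a subfield of $\QQ((z))$.

\subsection{Generalized DT invariants}
A compactly supported sheaf on $X$ amounts to a sheaf $E$ on $\PP$ with a map
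$E\to E\otimes K_{\PP}$. In the semistable case this map vanishes, being a map
on $X$ to a semistable sheaf of smaller slope. Also
$\Hom(E,E\otimes K_{\PP})=\Ext^2(E,E)^\vee$ is zero for semistable $E$. So the
stack of semistable sheaves on $X$ of class $\gamma=(r,lH,s)$ is
$\fM_H(\gamma)$. It is smooth of dimension $\Delta-r^2$, where
$\Delta=\Delta(\gamma)$, and its Behrend function is the constant
$(-1)^{\Delta-r^2}$.

By definition~\cite[Section~5.3]{JS}, $\DT(r,l,\Delta)$ is minus the Behrend
weighted Euler characteristic of the Hall algebra logarithm
\begin{align*}
\epsilon(\gamma)=\sum_{\gamma_\bullet\,:\ \nu_1=\dots=\nu_m=0}
\frac{(-1)^{m-1}}m\,\fF_H(\gamma_\bullet).
\end{align*}
This definition rests on Joyce's no-poles theorem
(\cite[Theorem~8.7]{Joy3}, \cite[Section~6.2]{Joy4}), by which
$(y^2-1)P(\epsilon(\gamma))$ is regular at $y=1$. Its value there is the
unweighted Euler characteristic of $\epsilon(\gamma)$. Thus
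\begin{align}\label{DTdef}
\DT(r,l,\Delta)=(-1)^{\Delta-r^2+1}\lim_{y\to1}\,(y^2-1)P(\epsilon(\gamma)).
\end{align}

\begin{lem}\label{lem:DT}
We have
$\DT(r,l)=(-2)^{1-r}q^{\frac r8}\eta(q)^{-3r}\Coeff_{z^{r-1}}\Lambda$, where
\begin{align*}
\Lambda=\sum_{m\ge1}\frac{(-1)^{m-1}}m
\sum_{\substack{r_1+\dots+r_m=r\\ l_i=lr_i/r\in\ZZ}}\
\prod_{i=1}^m\zeta(r_i,l_i).
\end{align*}
\end{lem}
\begin{proof}
The decompositions in $\epsilon(\gamma)$ have $Q=L=0$. By (\ref{disc}),
(\ref{DTdef}) and Lemma~\ref{lem:HN}, the series $(y^2-1)Z(1,0)^r\Lambda$ is
regular at $z=0$, with value $(-1)^{r-1}\DT(r,l)$. The series
\begin{align*}
(y^2-1)Z(1,0)=\sum_{n\ge0}y^{1-2n}P(\Hilb^n(\PP))\,q^n
\end{align*}
is a unit of $\QQ[[z]][[q]]$, and by~\cite{Got} its value at $z=0$ is
$q^{1/8}\eta(q)^{-3}$. Divide by its $r$-th power and use $y^2-1=2z+O(z^2)$.
\end{proof}

\subsection{Theta type series}\label{subsec:theta}
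The conditions imposed in~\cite{Toda} on the data (\ref{xi}) are as follows.
The vectors $\alpha_j\in\Gamma_\QQ$ are arbitrary.
\begin{itemize}
\item[(i)] $B$ is an integral non-degenerate symmetric form on the finitely
generated free abelian group $\Gamma$, of signature $(b',b)$ with $b'\ge b$.
\item[(ii)] The span of $c_1,\dots,c_b$ is negative definite of dimension $b$.
\item[(iii)] $B(c_i',c_j')=0$ for all $i,j$, $B(c_i,c_j')=0$ for $i\ne j$, and
$B(c_i,c_i')<0$.
\item[(iv)] No $B(c_i',-)$ has a zero on $\overline\nu+\Gamma$.
\end{itemize}

Let $\mM$ be the $\QQ$-span of all the $\Theta_\xi(q^{1/N})$. By rescaling $B$,
finitely many of these series can be written, up to rational factors, with a
common $N$. Orthogonal sums of data give products of series. So $\mM$ is a
ring, and so is
\begin{align*}
\rR=\{g/\Theta_{\xi'}(q) : g\in\mM,\ \xi'\text{ classical}\}.
\end{align*}
Theorem~\ref{thm:main} asserts that $q^{-r/8}\eta(q)^{3r}\DT(r,l)\in\rR$. Let
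\begin{align*}
\aA\subset\bigcup_{N\ge1}\QQ[[z]]((q^{1/N}))
\end{align*}
be the subring of series in which the coefficient of each $z^k$ lies in $\rR$.

\begin{lem}\label{lem:theta}
Let $\Gamma$ be a finitely generated free abelian group, and let
$\overline\nu\in\Gamma_\QQ$. Let
$(u_1,\dots,u_b,d_1,\dots,d_b,w_1,\dots,w_e)$ be linear coordinates on
$\Gamma_\QQ$ such that no $d_i$ has a zero on $\overline\nu+\Gamma$. Let $L$
be a rational linear form, and let $Q=Q_+(d,w)-\sum_iu_id_i$ with $Q_+$ a
positive definite rational quadratic form. Then
\begin{align*}
\sum_{\overline\nu+\Gamma}\ \prod_{i=1}^b\bigl([u_i>0]-[d_i>0]\bigr)\,
e^{zL}q^Q\in\aA.
\end{align*}
\end{lem}
\begin{proof}
Expand the product using
\begin{align*}
[u_i>0]-[d_i>0]=\tfrac12(\sgn u_i-\sgn d_i)-\tfrac12[u_i=0].
\end{align*}
Every non-zero term has $Q=Q_++\sum|u_id_i|$, with the $|d_i|$ bounded away
from zero, so all the resulting series are well defined. Imposing $u_i=0$
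gives either an empty sum or a situation of the same kind, with $d_i$ counted
among the $w$'s. Hence it suffices to show that
\begin{align}\label{signsum}
\sum_{\overline\nu+\Gamma}\ \prod_{i=1}^b(\sgn u_i-\sgn d_i)\,L^kq^Q\in\mM
\qquad(k\ge0).
\end{align}
Choose $N$ so that the form $B$ with $B(\nu,\nu)=2NQ(\nu)$ is integral on
$\Gamma$. A vector in its kernel has $d=0$, then $w=0$, then $u=0$, so $B$ is
non-degenerate. The subspace $\{u=0\}$ is positive definite of codimension
$b$, and $\{d=w=0\}$ is isotropic of dimension $b$. So the signature is
$(b+e,b)$, which gives (i).

Let $c_i,c_i',\alpha$ be the $B$-duals of $u_i,d_i,L$. The $c_i$ span the
orthogonal complement of $\{u=0\}$, which gives (ii). The vector $c_i'$ is
$-1/N$ times the basis vector in the direction $u_i$, which gives (iii).
Condition (iv) is our assumption. Thus (\ref{signsum}) is
$\Theta_\xi(q^{1/N})$ with $\alpha_1=\dots=\alpha_k=\alpha$.
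\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Blow-up formula}
For $r\ge1$ and $a\in\ZZ$, put
\begin{align*}
\vartheta_{r,a}=\sum_{\substack{k\in\ZZ^r\\ k_1+\dots+k_r=a}}
y^{\sum_{i<j}(k_j-k_i)}\,q^{\frac12\sum_i(k_i-a/r)^2}.
\end{align*}
This lies in $\aA$ by Lemma~\ref{lem:theta} with $b=0$. Its leading
$q$-coefficient is a unit of $\QQ[[z]]$, and $\vartheta_{r,a}|_{z=0}$ is a
classical theta series of the lattice $A_{r-1}$. Hence $\vartheta_{r,a}$ is a
unit of $\aA$.

\begin{prop}\emph{(Yoshioka)}\label{prop:blow}
We have $\widehat\zeta(r,lH+aC)=\vartheta_{r,a}\,\zeta(r,l)$.
\end{prop}
\begin{proof}
We show that blowing up multiplies the series of each HN stratum by one and
the same factor, and then read it off from a stratum with rank one quotients.

Let $S$ be either surface, with $C=0$ and $a=0$ if $S=\PP$. A
\textit{modification} of a rank $r$ vector bundle $V$ on $\PP$ is a subsheaf
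$E\subset f^*V(pC)$, for $p\gg0$, whose cokernel lies over finitely many points
of $\PP$. Every torsion free sheaf $E$ on $S$ is a modification in a unique
way, namely of $V=(f_*E)^{\vee\vee}$. Saturated subsheaves of $E$ and of $V$
correspond bijectively, with the same ranks and $H$-degrees. So $E$ and $V$
have the same \textit{shape}, by which we mean the sequence $\lambda$ of ranks
and $H$-degrees of the HN factors for $H$. Write
\begin{align*}
\ch E=\ch f^*V+(0,aC,-n),\quad\text{so that}\quad
\Delta(E)=\Delta(V)+2rn-a^2.
\end{align*}

A vector bundle on a quasi-projective variety is trivial near any finite set.
So each modification of $V$ can be transported to one of $\oO^{\oplus r}$,
keeping $a$, $n$ and $p$. The latter are $H$-semistable, hence
$2rn-a^2\ge0$, and they form a bounded family for fixed $(a,n)$. On $\wP$, the
least possible $p$ yields a non-zero map from $E$ to the line bundle of degree
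$-p$ on $C$, so boundedness gives a single $p$ for the whole family.
Therefore the modifications of $V$ with invariants $(a,n)$ are the points of a
Quot scheme $\Quot_{a,n}(V)$ of $f^*V(pC)$. The support condition is automatic,
because an effective divisor of $H$-degree zero is supported on $C$.

The bundles $V$ of given shape and class form a stack $[T/\GL_M]$, with $T$
quasi-projective and a universal bundle $\vV$ on $T\times\PP$. Compare the
relative Quot scheme $\Quot_{a,n}(\vV)$ with
$T\times\Quot_{a,n}(\oO^{\oplus r})$. A trivialization of $\vV$ on an open set
$U$ identifies their open subsets of quotients supported over $U$, and it
preserves supports. These open subsets cover both schemes, which are therefore
piecewise isomorphic.

Define $Z^S_{\lambda,a}$ in the same way as $Z$ and $\widehat Z$, but from all
torsion free sheaves on $S$ of shape $\lambda$ with $c_1\in\ZZ H+aC$. Define
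$Z^\circ_\lambda$ likewise from the vector bundles on $\PP$. By (\ref{RR}), we
have shown that
\begin{align*}
Z^S_{\lambda,a}=Z^\circ_\lambda\cdot\sum_nP(\Quot_{a,n}(\oO^{\oplus r}))\,
(y^{-1}q^{\frac1{2r}})^{2rn-a^2}.
\end{align*}
For $S=\PP$ the last sum has constant term $1$. Hence
$Z^{\wP}_{\lambda,a}=G_{r,a}\,Z^{\PP}_{\lambda,0}$, where $G_{r,a}$ depends
only on $r$ and $a$.

Now take $\lambda=((1,l_1),\dots,(1,l_r))$ with $l_1>\dots>l_r$. On $\wP$ the
HN factors have $c_1=l_iH+k_iC$, where the $k_i$ are arbitrary with sum $a$.
Both $Q$ and $L$ split into a part depending on the $l_i$ and a part depending
on the $k_i$. The first part is the same on the two surfaces, and the second
gives the exponents in $\vartheta_{r,a}$. So Lemma~\ref{lem:HN} and
(\ref{disc}) yield
\begin{align*}
G_{r,a}=\vartheta_{r,a}\,\widehat Z(1,0)^r/Z(1,0)^r.
\end{align*}
The proposition is the case $\lambda=((r,l))$.
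\end{proof}

\subsection{Vanishing formula}
For a decomposition on $\wP$ and $t\ge0$, put
\begin{align*}
\kappa_t=\prod_{i<m}\bigl([u_i(t)>0]-[d_i^*>0]\bigr).
\end{align*}
If $\kappa_t\ne0$, then $u_i(t)d_i^*\le0$ for all $i$. So only $t$-admissible
decompositions contribute to the following sum, and it is finite.

\begin{prop}\label{prop:vanish}
Let $\gamma=(r,\beta,s)$ be a class on $\wP$ with $\beta\cdot F\notin r\ZZ$.
Then for every $t\ge0$,
\begin{align*}
\Psi(t):=\sum_{\gamma_\bullet}\kappa_t\,y^L\prod_iI_t(\gamma_i)=0.
\end{align*}
\end{prop}

We postpone the proof to Subsection~\ref{subsec:vanish}.

\subsection{Rank reduction formula}
Let $\beta=lH+aC$, and suppose that $r$ does not divide $\beta\cdot F=l+a$.
Multiply the identity $\Psi(0)=0$ by $q^{\Delta(\gamma)/2r}/\widehat Z(1,0)^r$
and sum over $s$. By (\ref{disc}), we get
\begin{align*}
\sum_{m\ge1}\ \sum_{(r_1,\beta_1)+\dots+(r_m,\beta_m)=(r,\beta)}
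\kappa_0\,y^Lq^Q\prod_i\widehat\zeta(r_i,\beta_i)=0.
\end{align*}
Separate the term $m=1$, collect the other terms by the residues of $\beta_i$
modulo $r_i$, and apply Proposition~\ref{prop:blow}. The result is the finite
recursion
\begin{align}\label{rec}
\vartheta_{r,a}\,\zeta(r,l)=
-\sum_{\substack{m\ge2\\ r_1+\dots+r_m=r}}\ \sum_{0\le l_i,a_i<r_i}
\Phi^{\beta}_{r_\bullet,l_\bullet,a_\bullet}
\prod_{i=1}^m\vartheta_{r_i,a_i}\,\zeta(r_i,l_i),
\end{align}
where
\begin{align}\label{Phi}
\Phi^{\beta}_{r_\bullet,l_\bullet,a_\bullet}=
\sum_{\substack{\beta_1+\dots+\beta_m=\beta\\
\beta_i\equiv l_iH+a_iC\ (\mathrm{mod}\ r_i)}}\kappa_0\,y^Lq^Q.
\end{align}

\begin{thm}\label{thm:zeta}
For all $r\ge1$ and $l\in\ZZ$, we have $\zeta(r,l)\in\aA$.
\end{thm}
\begin{proof}
We use induction on $r$, starting from $\zeta(1,l)=1$. For $r\ge2$, take
$a=1-l$ in (\ref{rec}). As $\vartheta_{r,a}$ is a unit of $\aA$, we only have
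to show that (\ref{Phi}) lies in $\aA$. If that sum is not empty, then
$(\nu_1,\dots,\nu_m)$ runs over a coset in $\Gamma_\QQ$ of
\begin{align*}
\Gamma=\Bigl\{\nu\in\NS(\wP)^{\oplus m}:\sum_ir_i\nu_i=0\Bigr\}.
\end{align*}
The $u_i(0)$ determine the $\nu_j\cdot H$, and the $d_i$ determine the
$\nu_j\cdot F$. So these $2(m-1)$ forms are coordinates on $\Gamma_\QQ$. Since
$\beta\cdot F=1$, we have $d_i\in\ZZ-(r_1+\dots+r_i)/r$, whence
$d_i^*=d_i\ne0$. Formula (\ref{Qform}) at $t=0$ now shows that
Lemma~\ref{lem:theta} applies.
\end{proof}

It follows that the series $\Lambda$ of Lemma~\ref{lem:DT} lies in $\aA$, so
its coefficient of $z^{r-1}$ lies in $\rR$. This is Theorem~\ref{thm:main}.

\begin{exam}
For $(r,l,a)=(2,1,0)$, formula (\ref{rec}) and Lemma~\ref{lem:DT} give
\begin{align*}
\DT(2,1)=-q^{\frac14}\eta(q)^{-6}\cdot
\frac{\sum_{u,v>0\text{ odd}}(2u-v)\,q^{v(v+2u)/4}}{\sum_{k\in\ZZ}q^{k^2}}.
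\end{align*}
The fraction is $q^{3/4}(1+3q+3q^2+6q^3+\cdots)$. These coefficients are three
times the Hurwitz class numbers of $3,7,11,15$, in agreement with~\cite{Kly}.
\end{exam}

\subsection{Proof of Proposition~\ref{prop:vanish}}\label{subsec:vanish}
We show that $\Psi$ is locally constant on $[0,\infty)$ and that it vanishes
for large $t$.

Fix $t_0$, and let $t>0$ be so close to $t_0$ that (\ref{local}) holds for all
classes occurring in $\Sigma(\gamma)$. For a class with $\Delta<0$ it holds
too, as all its terms are zero. So we may substitute (\ref{local}) for every
factor $I_{t_0}$ in $\Psi(t_0)$. We obtain a finite sum over decompositions
$\gamma_\bullet$ of $\gamma$, each with a grouping of its parts into
consecutive blocks. By bilinearity, the powers of $y$ combine to $y^L$. Each
position $i<m$ contributes the factor
\begin{align*}
\begin{cases}
[u_i(t_0)=0]\,[u_i(t)>0]&\text{if $\gamma_i,\gamma_{i+1}$ lie in the same
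block,}\\
{[u_i(t_0)>0]}-[d_i^*>0]&\text{otherwise.}
\end{cases}
\end{align*}
In the second case we have used that the parts of a contributing block all
have the same $H_{t_0}$-slope, and that $d_i^*$ depends only on
$\gamma_1+\dots+\gamma_i$. The two alternatives are chosen independently for
each $i$. Hence the total coefficient of $y^L\prod_iI_t(\gamma_i)$ is
\begin{align*}
\prod_{i<m}\Bigl([u_i(t_0)>0]+[u_i(t_0)=0]\,[u_i(t)>0]-[d_i^*>0]\Bigr).
\end{align*}
This is zero unless $u_i(t_0)d_i^*\le0$ for all $i$. So only the finite set
$\Sigma(\gamma)$ contributes, as is the case for $\Psi(t)$. On that set the
coefficient equals $\kappa_t$ once $t$ is close enough to $t_0$. Thus
$\Psi(t_0)=\Psi(t)$.

For $t\gg0$, Lemma~\ref{lem:bound} forces $\nu_i\cdot F=0$ in every
$t$-admissible decomposition, so that $\beta_i\cdot F\notin r_i\ZZ$. As
$\Sigma(\gamma)$ is finite, it remains to prove that $I_t(\gamma)=0$ for
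$t\gg0$, for any class $\gamma$ with $k-1<\beta\cdot F/r<k$ and $k\in\ZZ$.

Let $A=\oO(kH-nF)$. By Riemann-Roch, $\chi(A,\gamma)$ is an affine function of
$n$ with slope $\beta\cdot F-(k-1)r>0$. Fix $n$ with $\chi(A,\gamma)>0$. By
Serre duality, every sheaf $E$ of class $\gamma$ admits a non-zero map
$A\to E$ or $E\to A\otimes K_{\wP}$. These two line bundles have $F$-degrees
$k$ and $k-2$. So for $t\gg0$ we have
\begin{align*}
\mu_{H_t}(A)>\mu_{H_t}(\gamma)>\mu_{H_t}(A\otimes K_{\wP}),
\end{align*}
and no such $E$ is semistable. This completes the proofs of
Proposition~\ref{prop:vanish} and Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:conv}}\label{subsec:conv}
By Lemma~\ref{lem:DT}, it suffices to show that every $z$-coefficient of
$\zeta(r,l)$ converges for $0<|q|<1$. Let $r\ge2$, and assume this in lower
ranks. We use (\ref{rec}) for all $a\not\equiv-l$ modulo $r$. The
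$z$-coefficients of (\ref{Phi}) converge by Lemma~\ref{lem:bound}, hence so do
those of $\vartheta_{r,a}\zeta(r,l)$. Each $z$-coefficient of $\zeta(r,l)$ is
therefore the expansion at the origin of a meromorphic function of some
$q^{1/N}$ on the unit disc. At a pole other than the origin,
$\vartheta_{r,a}|_{z=0}$ would vanish for all $a\not\equiv-l$.

At such a point, consider $\theta(x)=\sum_{k\in\ZZ}q^{k^2/2}x^k$ for
$x\in\CC^*$. In the expansion
\begin{align*}
\theta(x)^r=\sum_{a\in\ZZ}q^{\frac{a^2}{2r}}\,\vartheta_{r,a}|_{z=0}\;x^a
\end{align*}
only exponents $a\equiv-l$ remain. So the zero set of $\theta$ is invariant
under multiplication by $e^{2\pi i/r}$. But by the Jacobi triple product the
zeros are $-q^{n+1/2}$ for $n\in\ZZ$, and they have distinct absolute values.
Hence there is no such pole. \qed

\end{document}
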